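\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptq}{p\times q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\re}{Re}
\newcommand{\sq}{\operatorname{sq}_-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

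\title[Indefinite bitangential interpolation]
{A short proof of the Derkach--Dym theorem on bitangential interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E05; Secondary 47A57, 47B35, 47B50.}
\keywords{Generalized Schur class, bitangential interpolation, Hankel
operator, fundamental matrix inequality, coprime factorization}

\begin{abstract}
Derkach and Dym parametrized the solutions of a bitangential interpolation
problem for generalized Schur functions in which the Pick matrix may be
singular and the solutions may have poles at the nodes. Their theorem is proved
here, for the disc and for the half plane, by counting the negative squares of
one Hermitian form in two ways. The two coprimeness conditions on the parameter
turn out to be the interpolation conditions themselves, written in other
coordinates. No reproducing kernel Pontryagin spaces, triangular factorization
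of the resolvent matrix or Rouch\'e type theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short proof of the main theorem of Derkach and
Dym~\cite{DD} on interpolation in generalized Schur classes. Let $\Omega_+$ be
the open unit disc $\DD$ or the open right half plane $\Pi_+$, let $\Omega_0$
be its boundary, and let $\rho_\omega(\lam)$ stand for $1-\lam\overline\omega$
or $\lam+\overline\omega$, respectively. A meromorphic $\ptq$ mvf (matrix
valued function) $s$ on $\Omega_+$ is in the {\it generalized Schur class}
$\cS_\kappa^{\ptq}$ if $(I_p-s(\lam)s(\omega)^*)/\rho_\omega(\lam)$ is a kernel
with $\kappa$ negative squares.

Functions are identified with their boundary values. The inner product
$\langle\cdot,\cdot\rangle$ of $L_2^k=L_2^k(\Omega_0)$ is taken with respect to
arc length divided by $2\pi$. The orthogonal projections onto the Hardy space
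$H_2^k$ and onto $K_2^k:=(H_2^k)^\perp$ are $P_+$ and $P_-$, and
$f_\pm=P_\pm f$. For a rational mvf $f$, the rational mvf that equals $f^*$ on
$\Omega_0$ is written $f^\#$. A Hermitian matrix $P$ has $\nu_-(P)$ negative
eigenvalues. Finally, $m=p+q$ and $J=\diag(I_p,-I_q)$.

Let $b$ be a finite $k\times k$ Blaschke--Potapov product. The spaces
\[
\cH(b)=H_2^k\ominus bH_2^k\quad\text{and}\quad
\cH_*(b)=K_2^k\ominus b^*K_2^k
\]
have dimension $\deg b$. If $\varphi$ and $\psi$ have entries in $H_\infty$,
the factorization $b^{-1}\varphi$ (resp., $\psi b^{-1}$) is called
{\it coprime} when $[\,b\ \ \varphi\,]$ (resp., $\col(b,\psi)$) has rank $k$ at
each point of $\Omega_+$. The Kre\u{\i}n--Langer theorem (\cite{KL},
\cite[Section 4.2]{ADRS}) states that $s\in\cS_\kappa^{\ptq}$ if and only if $s$
has one, and then both, of the coprime factorizations
\begin{equation}\label{KL}
s=b_\ell^{-1}s_\ell=s_rb_r^{-1},\qquad s_\ell,s_r\in\cS_0^{\ptq},\quad
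\deg b_\ell=\deg b_r=\kappa .
\end{equation}

The data of the problem are matrices $A_j\in\CC^{n_j\times n_j}$,
$P\in\CC^{n\times n}$ and
\[
C=\begin{bmatrix}C_{11}&C_{12}\\ C_{21}&C_{22}\end{bmatrix}:
\CC^{n_1}\oplus\CC^{n_2}\to\CC^p\oplus\CC^q,\qquad n=n_1+n_2,\quad n_1,n_2\ge0 .
\]
In the disc put $M=\diag(A_1,I_{n_2})$ and $N=\diag(I_{n_1},A_2)$. In the half
plane put $M=A=\diag(A_1,A_2)$ and $N=I_n$. The hypotheses are:
\begin{enumerate}
\item[(B1)] $\sigma(A_1)\cup\sigma(A_2)\subset\DD$ in the disc, and
$\sigma(A_1)\cup\sigma(-A_2)\subset\Pi_+$ in the half plane.
\item[(B2)] $P=P^*$, with $M^*PM-N^*PN=C^*JC$ in the disc, and
$A^*P+PA+C^*JC=0$ in the half plane.
\item[(B3)] $(C_{21},A_1)$ and $(C_{12},A_2)$ are observable.
\item[(B4)] $X$ is a Hermitian matrix with $XPX=X$ and $PXP=P$, whose range is
invariant under $M$ and $N$.
\end{enumerate}
For invertible $P$ one takes $X=P^{-1}$. In the half plane \cite{DD} assumes
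the equation \eqref{Ric} below, which implies the invariance of $\rng X$.

Let $F(\lam)=C(M-\lam N)^{-1}$. For $s\in\cS_\kappa^{\ptq}$ and $c\in L_2^q$,
let $\Gamma_\ell c$ be the unique element of $\cH_*(b_\ell)$ with
$P_+s^*\Gamma_\ell c=P_{\cH(b_r)}c$ (see Lemma~\ref{Hankel}). Define a Hermitian
matrix $P_s$ by
\[
w^*P_sw=\left\langle\left\{\Delta_s+\Delta_s
\begin{bmatrix}0&\Gamma_\ell\\ \Gamma_\ell^*&0\end{bmatrix}\Delta_s\right\}
Fw,Fw\right\rangle,\qquad
\Delta_s=\begin{bmatrix}I_p&-s\\-s^*&I_q\end{bmatrix}.
\]
The {\bf bitangential interpolation problem} asks for the set
$\cS_\kappa(M,N,C,P)$ of all $s\in\cS_\kappa^{\ptq}$ such that, for all
$w\in\CC^n$,
\begin{enumerate}
\item[(C1)] $[\,b_\ell\ \ {-s_\ell}\,]Fw\in H_2^p$;
\item[(C2)] $[\,-s_r^*\ \ b_r^*\,]Fw\in K_2^q$;
\item[(C3)] $w^*P_sw\le w^*Pw$.
\end{enumerate}

The answer is given in terms of the {\it resolvent matrix}
\begin{equation}\label{W}
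W(\lam)=\begin{bmatrix}w_{11}&w_{12}\\ w_{21}&w_{22}\end{bmatrix}=
\begin{cases}
I_m-\rho_\mu(\lam)F(\lam)XF(\mu)^*J,&\Omega_+=\DD,\\
I_m+F(\lam)XC^*J,&\Omega_+=\Pi_+,
\end{cases}
\end{equation}
where $\mu$ is a fixed point of the unit circle, and of the transformation
\[
T_W[\eps]=(w_{11}\eps+w_{12})(w_{21}\eps+w_{22})^{-1}.
\]
As $W$ is rational and bounded on $\Omega_0$, there are coprime factorizations
\begin{equation}\label{b12}
\begin{bmatrix}w_{11}^\#\\ w_{12}^\#\end{bmatrix}
=\begin{bmatrix}\wt\varphi_{11}^\#\\ \wt\varphi_{12}^\#\end{bmatrix}b_1^{-1},
\qquad
[\,w_{21}\ \ w_{22}\,]=b_2^{-1}[\,\varphi_{21}\ \ \varphi_{22}\,].
\end{equation}
Lastly, set
\begin{equation}\label{nu}
\nu=\begin{cases}
\rank(M^*P^2M+N^*P^2N+C^*C)-\rank P,&\Omega_+=\DD,\\
\rank(P^2+C^*C)-\rank P,&\Omega_+=\Pi_+ .
\end{cases}
\end{equation}

\begin{thm}[Derkach--Dym]\label{main}
Assume {\rm(B1)--(B4)} and let $\kappa_1:=\nu_-(P)\le\kappa$. Then $P_s=P$ for
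every $s\in\cS_\kappa(M,N,C,P)$, and the following hold.
\begin{enumerate}
\item[\rm(I)] Suppose that $\kappa=\kappa_1$ or that $P$ is invertible. For
suitable unitary matrices $U$ and $V$, the set $\cS_\kappa(M,N,C,P)$ consists of
exactly those $s\in\cS_\kappa^{\ptq}$ that can be written as $s=T_W[\eps]$ with
\begin{equation}\label{eps}
\eps=U\begin{bmatrix}\wt\eps&0\\0&I_\nu\end{bmatrix}V^*
\end{equation}
and $\wt\eps\in\cS_{\kappa-\kappa_1}^{(p-\nu)\times(q-\nu)}$.
\item[\rm(II)] Let $\eps\in\cS_{\kappa-\kappa_1}^{\ptq}$ have the
Kre\u{\i}n--Langer factorizations
$\eps=\theta_\ell^{-1}\eps_\ell=\eps_r\theta_r^{-1}$. Then $T_W[\eps]$ lies in
$\cS_\kappa^{\ptq}$ if and only if both of the following are true:
\begin{enumerate}
\item[\rm(a)] $\theta_\ell w_{11}^\#+\eps_\ell w_{12}^\#=
(\theta_\ell\wt\varphi_{11}^\#+\eps_\ell\wt\varphi_{12}^\#)b_1^{-1}$ is coprime;
\item[\rm(b)] $w_{21}\eps_r+w_{22}\theta_r=
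b_2^{-1}(\varphi_{21}\eps_r+\varphi_{22}\theta_r)$ is coprime.
\end{enumerate}
\end{enumerate}
\end{thm}

The case $\kappa=\kappa_1$, where $\theta_\ell=I_p$ and $\theta_r=I_q$, is
\cite[Theorem 1.2]{DD}. The case of invertible $P$, where $\nu=0$, is
\cite[Theorem 1.3]{DD}. The half plane versions in \cite[Section 6]{DD} are
included as well.

The original proof starts from a description of the range of $T_W$, obtained in
the companion paper \cite{DD0} from the theory of reproducing kernel Pontryagin
spaces. It then derives a Stein equation for $P_s$, factors $W$ into a
triangular and an outer factor, and counts poles by means of a generalized
Rouch\'e theorem and a noncancellation lemma. A route through unitary
extensions of Pontryagin space isometries is developed in \cite{Bai} for
invertible $P$. For interpolation conditions in residue form, the Kre\u{\i}n
space method of Ball and Helton \cite{BH} and the state space and winding number
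method of Ball, Gohberg and Rodman \cite{BGR} are compared by Ball and
Bolotnikov~\cite{BB}.

The proof below attaches one Hermitian form $Q_s$ to $s$. Theorem~\ref{crit}
shows that $s\in\cS_\kappa^{\ptq}$ is a solution exactly when $Q_s$ has $\kappa$
negative squares, and also exactly when two lifting conditions (L1) and (L2)
hold. Completing a square in $Q_s$ gives (I). Multiplication by $W^{-1}$ turns
(L1) into (b) and (L2) into (a), which gives (II). Beyond linear algebra and
basic Hardy space theory, only two results are quoted: the Kre\u{\i}n--Langer
theorem, which is needed to pose the problem, and the Beurling--Lax theorem.

Several ingredients are old. The form $Q_s$ is a version of Potapov's
fundamental matrix inequality \cite{KP,KKY}, with test functions ranging over
all of $L_2^p$. That method is applied to scalar generalized Schur functions in
\cite{BK}, and to the bitangential problem with $\kappa=0$ in \cite{BB}. Graph
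spaces and the description of $WH_2^m$ in terms of the data come from
\cite{BH,BGR}, and the use of Hankel ranks goes back to \cite{AAK}. The matrix
$X$ and the neutral subspace argument in Lemma~\ref{kerP} are taken from
\cite{BD,Dym,DD}. The contribution of this paper is the direct proof of
Theorem~\ref{crit} and its combination with Lemma~\ref{ab}, which together
replace the range theorem and the pole count.

Section~\ref{prel} collects standard facts, with proofs. Section~\ref{interp}
reformulates the interpolation conditions, Section~\ref{res} treats $W$, and
Section~\ref{par} proves Theorem~\ref{main}. In these four sections
$\Omega_+=\Pi_+$, where the formulas are shortest. Section~\ref{disc} passes to
the disc by a change of variable.

\section{Preliminaries}\label{prel}

\subsection{Coprime factorizations and Hankel operators}
The Beurling--Lax theorem is used in the following form (see, e.g.,
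\cite[Chapter 2]{Pel}): a closed subspace of $H_2^k$ of codimension
$\kappa<\infty$ that is invariant under multiplication by $H_\infty$ equals
$bH_2^k$ for a Blaschke--Potapov product $b$ of degree $\kappa$.

\begin{lem}\label{coprime}
Let $b$ be a finite $k\times k$ Blaschke--Potapov product,
$\varphi\in H_\infty^{k\times l}$ and $\psi\in H_\infty^{l\times k}$. Then
\begin{enumerate}
\item[\rm(i)] $b^{-1}\varphi$ is coprime $\iff P_-b^{-1}\varphi H_2^l=\cH_*(b)$;
\item[\rm(ii)] $\psi b^{-1}$ is coprime $\iff P_+(\psi b^{-1})^*K_2^l=\cH(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $b^{-1}H_2^k=\cH_*(b)\oplus H_2^k$, the equality in (i) says that
$\cL=bH_2^k+\varphi H_2^l$ is all of $H_2^k$. The subspace $\cL$ is closed, has
finite codimension, and is invariant under the shift $S$ of multiplication by
$(\lam-1)/(\lam+1)$. So $\cL\ne H_2^k$ if and only if $\cL$ is orthogonal to an
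eigenvector of $S^*$, that is, to some $\xi/\rho_\omega$ with $\omega\in\Pi_+$
and $0\ne\xi\in\CC^k$. This orthogonality means
$\xi^*[\,b(\omega)\ \ \varphi(\omega)\,]=0$, and (i) follows. For (ii), apply (i)
to the transposes of $b$ and $\psi$ and take complex conjugates, which
interchanges $H_2$ and $K_2$.
\end{proof}

Let $\cB$ be the closed unit ball of $L_\infty^{\ptq}$. For $s\in\cB$ let
$r(s)\le\infty$ be the common rank of the Hankel operator $P_-s|_{H_2^q}$ and
its adjoint $P_+s^*|_{K_2^p}$. Put
\[
\cG_s=\begin{bmatrix}s\\ I_q\end{bmatrix}L_2^q,\qquad
\cG_s'=\begin{bmatrix}I_p\\ s^*\end{bmatrix}L_2^p,\qquad
[f,g]=\langle Jf,g\rangle\quad(f,g\in L_2^m).
\]
Each of $\cG_s$, $\cG_s'$ is the $J$-orthogonal complement of the other, and
$[g,g]\le0$ on $\cG_s$.

\begin{lem}\label{Hankel}
$\cS_\kappa^{\ptq}=\{s\in\cB:\ r(s)=\kappa\}$. For $s$ in this class,
\begin{gather}
P_-sH_2^q=\cH_*(b_\ell),\qquad P_+s^*K_2^p=\cH(b_r),\label{ranges}\\
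\cG_s\cap H_2^m=\begin{bmatrix}s_r\\ b_r\end{bmatrix}H_2^q,\qquad
\cG_s'\cap K_2^m=\begin{bmatrix}b_\ell^*\\ s_\ell^*\end{bmatrix}K_2^p,
\label{kernels}
\end{gather}
and $P_+s^*$ is a bijection from $\cH_*(b_\ell)$ to $\cH(b_r)$.
\end{lem}

\begin{proof}
If $s\in\cS_\kappa^{\ptq}$, then \eqref{KL} and Lemma~\ref{coprime} give
$s\in\cB$ and \eqref{ranges}, so $r(s)=\kappa$. Passing to orthogonal
complements, the Hankel operator and its adjoint have kernels $b_rH_2^q$ and
$b_\ell^*K_2^p$. This yields \eqref{kernels} and the last assertion.

Conversely, let $s\in\cB$ and $r(s)=\kappa$. By the Beurling--Lax theorem the
Hankel operator has kernel $bH_2^q$ with $\deg b=\kappa$. Hence
$sb\in\cS_0^{\ptq}$ and $P_+s^*K_2^p=\cH(b)$. By Lemma~\ref{coprime}(ii),
$s=(sb)b^{-1}$ is coprime, and so $s\in\cS_\kappa^{\ptq}$.
\end{proof}

\subsection{Negative squares}
For a Hermitian form $Q$ on a vector space, $\sq Q$ denotes the supremum of the
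dimensions of the subspaces on which $Q$ is negative definite. This number is
additive over direct sums of forms. It is at most $k$ if $Q\ge0$ on a subspace
of codimension at most $k$.

\begin{lem}\label{sq}
For $s\in\cB$, the form $y\mapsto[y_+,y_+]$ on $\cG_s'$ has $r(s)$ negative
squares.
\end{lem}

\begin{proof}
For $y=\col(x,s^*x)$ the form equals $\|x_+\|^2-\|P_+s^*x\|^2$. Its restriction
to $x\in K_2^p$ has $r(s)$ negative squares. It is nonnegative on the subspace
defined by $P_+s^*x_-=0$, whose codimension is $r(s)$.
\end{proof}

\begin{lem}\label{iso}
Let $Q$ be a Hermitian form on $\cV$ and let $\cN$ be a subspace with
$\sq(Q|_\cN)=\sq Q<\infty$. If $z\in\cN$ is $Q$-orthogonal to $\cN$, then $z$ is
$Q$-orthogonal to $\cV$.
\end{lem}

\begin{proof}
Choose a negative definite subspace $\cN_-\subseteq\cN$ of dimension $\sq Q$.
Then $\cV$ is the direct sum of $\cN_-$ and its $Q$-orthogonal complement, and
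$Q\ge0$ on the latter. That complement contains $z$, and $Q$ vanishes at $z$.
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Interpolation in the right half plane}\label{interp}

Only (B1) and (B2) are used in this section. Write $\pi_1=[\,I_p\ \ 0\,]$,
$\pi_2=[\,0\ \ I_q\,]$, $E_1=\CC^{n_1}\oplus0$ and $E_2=0\oplus\CC^{n_2}$. By
(B1),
\[
FE_1\subseteq K_2^m\quad\text{and}\quad FE_2\subseteq H_2^m .
\]
By (B2), $F^*JF=-P(A-\lam)^{-1}-(A^*-\overline\lam)^{-1}P$ on $i\RR$. The
principal value of $\frac1{2\pi}\int_\RR(A-it)^{-1}dt$ is
$\frac12\diag(I_{n_1},-I_{n_2})$, and therefore
\begin{equation}\label{Gram}
[Fu,Fu']=-u'^*Pu,\qquad [Fv,Fv']=v'^*Pv\qquad(u,u'\in E_1,\ v,v'\in E_2).
\end{equation}
Define $\Phi:L_2^m\to\CC^n$ by
\[
\Phi g=\frac1{2\pi}\int_\RR F(it)^*Jg(it)\,dt,\qquad\text{so that}\quad
w^*\Phi g=[g,Fw].
\]

\begin{lem}\label{rewrite}
Let $s\in\cS_\kappa^{\ptq}$, fix $w\in\CC^n$, and put $f=Fw$ and
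$a=[\,I_p\ \ {-s}\,]f$. For this $w$:
\begin{enumerate}
\item[\rm(i)] {\rm(C1)} is equivalent to each of the following statements: $f$
is $J$-orthogonal to $\cG_s'\cap K_2^m$; $a_-\in\cH_*(b_\ell)$; some $g\in\cG_s$
has $g_-=f_-$.
\item[\rm(ii)] {\rm(C2)} holds if and only if $f$ is $J$-orthogonal to
$\cG_s\cap H_2^m$.
\item[\rm(iii)] If {\rm(C2)} holds, $g\in\cG_s$ and $g_-=f_-$, then
\begin{equation}\label{Ps}
w^*P_sw=[f,f]-2\re[g,f]=[g-f,g-f]-[g,g].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The two orthogonality statements follow from \eqref{kernels}. Condition (C1)
reads $b_\ell a\in H_2^p$, that is, $a_-\in\cH_*(b_\ell)$. Write
$f=\col(f_1,f_2)$. The elements of $\cG_s$ are the functions
\[
g=\begin{bmatrix}s\\ I_q\end{bmatrix}(f_2+h)
=f+\begin{bmatrix}sh-a\\ h\end{bmatrix},\qquad h\in L_2^q,
\]
and $g_-=f_-$ means that $h\in H_2^q$ and $P_-sh=a_-$. With \eqref{ranges} this
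proves (i).

For (iii) put $c=f_2-s^*f_1$, so that $\Delta_sf=\col(a,c)$ and
$\langle\Delta_sf,f\rangle=[f,f]+2\re\langle c,f_2\rangle$. By (C2),
$c\perp b_rH_2^q$, whence $P_+s^*\Gamma_\ell c=c_+$. Since
$\Gamma_\ell c\in K_2^p$,
\[
\langle\Gamma_\ell c,a\rangle=\langle\Gamma_\ell c,sh\rangle=\langle c,h\rangle .
\]
Thus $w^*P_sw=[f,f]+2\re\langle c,f_2+h\rangle$, and
$\langle c,f_2+h\rangle=-[f,g]$.
\end{proof}

For any $s\in\cB$, consider the Hermitian form
\begin{equation}\label{Q}
Q_s(w,y)=w^*Pw-2\re w^*\Phi y+[y_+,y_+],\qquad (w,y)\in\CC^n\times\cG_s',
\end{equation}
and the two {\it lifting conditions}
\begin{enumerate}
\item[(L1)] for each $u\in E_1$ there is a $g\in\cG_s$ with $g_-=Fu$ and
$\Phi g=-Pu$;
\item[(L2)] for each $v\in E_2$ there is a $y\in\cG_s'$ with $y_+=Fv$ and
$\Phi y=Pv$.
\end{enumerate}
Taking $w=0$ and using Lemma~\ref{sq}, we see that
\begin{equation}\label{lower}
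\sq Q_s\ge r(s).
\end{equation}
The solutions of the interpolation problem are the cases of equality.

\begin{thm}\label{crit}
For $s\in\cS_\kappa^{\ptq}$ the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $s$ satisfies {\rm(C1)--(C3)};
\item[\rm(2)] $\sq Q_s=\kappa$;
\item[\rm(3)] $s$ satisfies {\rm(L1)} and {\rm(L2)}.
\end{enumerate}
When they hold, $P_s=P$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Given $(w,y)$, put
\[
f=Fw,\qquad g=\begin{bmatrix}s\\ I_q\end{bmatrix}\pi_2(f-y_+),\qquad k=g-f .
\]
Then $\pi_2k=-\pi_2y_+\in H_2^q$. Also
$\pi_1k=-[\,I_p\ \ {-s}\,]f-s\pi_2y_+$, so $\pi_1k_-$ lies in the
$\kappa$-dimensional space $\cH_*(b_\ell)$, by (C1) and \eqref{ranges}. Hence
$k_-=0$ for all $(w,y)$ in a subspace of codimension at most $\kappa$. On that
subspace, $w^*Pw\ge[k,k]-[g,g]$ by (C3) and \eqref{Ps}, and
$w^*\Phi y=[y,g-k]=-[y_+,k]$. Therefore
\[
Q_s(w,y)\ge[k+y_+,k+y_+]-[g,g]\ge0,
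\]
because $\pi_2(k+y_+)=0$ and $g\in\cG_s$. Together with \eqref{lower} this gives
(2).

(2)$\Rightarrow$(3). For $v\in E_2$, \eqref{Gram} shows that
$Q_s(v,y)=[y_+-Fv,y_+-Fv]$. So on
\[
\cN=\{(v,y)\in E_2\times\cG_s':\ \pi_1(y_+-Fv)=0\}
\]
we have $Q_s(v,y)=-\|\tau(v,y)\|^2$, where $\tau(v,y)=\pi_2(y_+-Fv)$. By (2),
$\dim\tau\cN\le\kappa$. The pairs $(0,\col(x,s^*x))$ with $x\in K_2^p$ form a
subspace $\cN_0\subseteq\cN$, and $\tau\cN_0=P_+s^*K_2^p$ already has dimension
$\kappa$. Consequently $\tau\cN=\tau\cN_0$ and $\sq(Q_s|_\cN)=\kappa$. By
Lemma~\ref{iso}, every element of $\cN$ annihilated by $\tau$ is
$Q_s$-orthogonal to all pairs $(w,0)$. In other words,
\begin{equation}\label{auto}
v\in E_2,\quad y\in\cG_s',\quad y_+=Fv\qquad\Longrightarrow\qquad\Phi y=Pv .
\end{equation}

For $v\in E_2$ the pair $(v,\col(I_p,s^*)\pi_1Fv)$ is in $\cN$. Subtracting an
element of $\cN_0$ with the same image under $\tau$, we obtain a pair $(v,y)$
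with $y_+=Fv$. In view of \eqref{auto}, (L2) holds.

The case $v=0$ of \eqref{auto} says that $F\CC^n$ is $J$-orthogonal to
$\cG_s'\cap K_2^m$. By Lemma~\ref{rewrite}(i), for each $u\in E_1$ there is a
$g\in\cG_s$ with $g_-=Fu$. The vector $Pu+\Phi g$ is orthogonal to $E_1$ by
\eqref{Gram}. It is also orthogonal to $E_2$, since for $v$ and $y$ as in (L2),
\[
0=[g,y]=[g_-,y]+[g,y_+]=(\Phi y)^*u+v^*\Phi g=v^*(Pu+\Phi g).
\]
This proves (L1).

(3)$\Rightarrow$(1). Let $w=u+v$ with $u\in E_1$, $v\in E_2$, and take $g$ and
$y$ from (L1) and (L2). Then $g_-=(Fw)_-$ and $Fw\in y+K_2^m$. Both $y$ and
$K_2^m$ are $J$-orthogonal to $\cG_s\cap H_2^m$, so Lemma~\ref{rewrite} gives
(C1) and (C2). Finally, by \eqref{Ps} and \eqref{Gram},
\[
w^*P_sw=[Fw,Fw]-2\re w^*\Phi g=v^*Pv-u^*Pu+2\re w^*Pu=w^*Pw .\qedhere
\]
\end{proof}

\section{The resolvent matrix}\label{res}

From now on (B1)--(B4) are assumed.

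\subsection{Completing the square}
\begin{lem}\label{ident}
$W$ is $J$-unitary on $i\RR$ and, as operators on $L_2^m$,
\begin{equation}\label{key}
FX\Phi=P_+-WP_+W^{-1}=WP_-W^{-1}-P_- .
\end{equation}
\end{lem}

\begin{proof}
By (B4), $XPAX=AX$. Multiplying the equation in (B2) by $X$ on both sides, we
get
\begin{equation}\label{Ric}
XA^*+AX+XC^*JCX=0 .
\end{equation}
Since $C=F(\lam)(A-\lam)$, it follows that
\begin{align*}
J-W(\lam)JW(\omega)^*
&=-F(\lam)\{(A-\lam)X+X(A^*-\overline\omega)+XC^*JCX\}F(\omega)^*\\
&=(\lam+\overline\omega)F(\lam)XF(\omega)^*.
\end{align*}
In particular $W^{-1}=JW^*J$ on $i\RR$. For $g\in L_2^m$ and
$\lam\in\Pi_+\setminus\sigma(A)$, Cauchy's formula now gives
\[
(P_+g-WP_+W^{-1}g)(\lam)
=\frac1{2\pi}\int_\RR\frac{I_m-W(\lam)W(it)^{-1}}{\lam-it}\,g(it)\,dt
=F(\lam)X\Phi g .
\]
Pass to boundary values and use $P_++P_-=I$.
\end{proof}

The graphs $\rng\col(e,I_q)$ of contractive $\ptq$ matrices $e$ are precisely
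the $q$-dimensional $J$-nonpositive subspaces of $\CC^m$, and a $J$-unitary
matrix permutes these subspaces. Hence $T_W$ is a bijection of $\cB$. If
$s=T_W[\eps]$, then $W(\lam)$ maps the graph of $\eps(\lam)$ onto that of
$s(\lam)$ for almost all $\lam\in i\RR$, and
\begin{equation}\label{graphs}
\cG_s=W\cG_\eps,\qquad\cG_s'=W\cG_\eps' .
\end{equation}
When $\eps$ is a generalized Schur function, $T_W[\eps]$ is of bounded type in
$\Pi_+$, so nothing is lost by working with its boundary values.

\begin{lem}\label{square}
Let $\eps\in\cB$ and $s=T_W[\eps]$. If $F\ker P\subseteq\cG_s$, then
\[
\sq Q_s=\nu_-(P)+r(\eps).
\]
\end{lem}

\begin{proof}
Let $y\in\cG_s'$ and $y'=W^{-1}y$. By \eqref{key},
\[
[y_+,y_+]-[y'_+,y'_+]=[FX\Phi y,y]=(\Phi y)^*X\Phi y .
\]
By hypothesis $\Phi y$ is orthogonal to $\ker P$. It therefore lies in $\rng P$,
and $PX\Phi y=\Phi y$. Since also $XPX=X$,
\[
Q_s(w,y)=(w-X\Phi y)^*P(w-X\Phi y)+[y'_+,y'_+].
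\]
The map $(w,y)\mapsto(w-X\Phi y,y')$ is a linear bijection onto
$\CC^n\times\cG_\eps'$, so the claim follows from Lemma~\ref{sq}.
\end{proof}

\subsection{The kernel of $P$}
\begin{lem}\label{kerP}
There are unitary matrices $U$ and $V$ with the following property: for
$\eps\in\cB$ and $s=T_W[\eps]$, the inclusion $F\ker P\subseteq\cG_s$ holds if
and only if $\eps$ has the form \eqref{eps} for some $\wt\eps$.
\end{lem}

\begin{proof}
For $w\in\ker P$ and $\lam\in i\RR$, (B2) gives $C^*JCw=-PAw$, and hence
\[
W(\lam)Cw=F(\lam)\{(A-\lam)w-XPAw\}=F(\lam)(I_n-XP)(A-\lam)w .
\]
Here $I_n-XP$ is the projection onto $\ker P$ along $\rng X$, and the invertible
matrix $A-\lam$ maps $\rng X$ onto itself. So $(I_n-XP)(A-\lam)$ is a bijection
of $\ker P$, and $W(\lam)C\ker P=F(\lam)\ker P$. Thus $F\ker P\subseteq\cG_s$ if
and only if the graph of $\eps(\lam)$ contains $C\ker P$ for almost all $\lam$.

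The subspace $C\ker P$ is $J$-neutral by (B2), and its dimension is
$\dim\ker P-\dim\ker(P^2+C^*C)=\nu$. It therefore has a basis
$\col(\xi_j,\eta_j)$, $1\le j\le\nu$, in which both $(\xi_j)$ and $(\eta_j)$ are
orthonormal. Take these two systems as the last $\nu$ columns of $U$ and $V$.
The condition is now $\eps\eta_j=\xi_j$ for all $j$. For a contraction $\eps$ it
implies $\eps^*\xi_j=\eta_j$, and so it is equivalent to \eqref{eps}.
\end{proof}

\subsection{Lifting and coprimeness}
\begin{lem}\label{ab}
Let $P$ be invertible, let $\eps$ be as in Theorem~{\rm\ref{main}(II)}, and let
$s=T_W[\eps]$. Then {\rm(L1)} is equivalent to {\rm(b)}, and {\rm(L2)} is
equivalent to {\rm(a)}.
\end{lem}

\begin{proof}
Assumption (B3) says that $u\mapsto\pi_2Fu$ is injective on $E_1$ and that
$v\mapsto\pi_1Fv$ is injective on $E_2$. Hence $F:\CC^n\to L_2^m$ is injective,
$\Phi$ is onto, and $Fw$ lies in $K_2^m$ (resp., $H_2^m$) only if $w\in E_1$
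(resp., $w\in E_2$). Applying $P_-$ and $P_+$ to \eqref{key} and comparing
ranges, we obtain
\[
P_-WH_2^m=FE_1,\qquad P_+WK_2^m=FE_2 .
\]
Formula \eqref{key} also shows that
\[
g\in WH_2^m\iff g_-=-FP^{-1}\Phi g,\qquad
y\in WK_2^m\iff y_+=FP^{-1}\Phi y .
\]
So, if $g_-=Fu$, the equation $\Phi g=-Pu$ just says that $g\in WH_2^m$. If
$y_+=Fv$, the equation $\Phi y=Pv$ says that $y\in WK_2^m$. Therefore
\begin{align*}
\text{(L1)}&\iff P_-(\cG_s\cap WH_2^m)=P_-WH_2^m,\\
\text{(L2)}&\iff P_+(\cG_s'\cap WK_2^m)=P_+WK_2^m .
\end{align*}
These are equalities between subspaces of $FE_1$ and of $FE_2$, on which $\pi_2$
and $\pi_1$, respectively, are injective. By \eqref{graphs} and \eqref{kernels},
the two intersections are $W\col(\eps_r,\theta_r)H_2^q$ and
$W\col(\theta_\ell^*,\eps_\ell^*)K_2^p$. Applying $\pi_2$ and $\pi_1$, we find
that
\begin{align*}
\text{(L1)}&\iff P_-(w_{21}\eps_r+w_{22}\theta_r)H_2^q
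=P_-[\,w_{21}\ \ w_{22}\,]H_2^m,\\
\text{(L2)}&\iff P_+(w_{11}\theta_\ell^*+w_{12}\eps_\ell^*)K_2^p
=P_+[\,w_{11}\ \ w_{12}\,]K_2^m .
\end{align*}
By \eqref{b12} and Lemma~\ref{coprime}, the spaces on the far right are
$\cH_*(b_2)$ and $\cH(b_1)$. By the same lemma, the two equalities are then
equivalent to (b) and (a).
\end{proof}

\section{Parametrization of the solution set}\label{par}

We now prove Theorem~\ref{main} for $\Omega_+=\Pi_+$. The equality $P_s=P$ is
contained in Theorem~\ref{crit}.

\subsection{Proof of Theorem~\ref{main}(I)}
Let $s\in\cS_\kappa^{\ptq}$ and write $s=T_W[\eps]$ with $\eps\in\cB$. By
Theorem~\ref{crit}, $s$ is a solution if and only if $\sq Q_s=\kappa$.

This equality forces $F\ker P\subseteq\cG_s$. Indeed, there is nothing to prove
if $P$ is invertible. If $\kappa=\kappa_1$, then Lemma~\ref{iso} with
$\cN=\CC^n\times\{0\}$ gives $[y,Fw]=0$ for all $w\in\ker P$ and $y\in\cG_s'$.

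By Lemma~\ref{square}, $s$ is thus a solution if and only if
$F\ker P\subseteq\cG_s$ and $r(\eps)=\kappa-\kappa_1$. By Lemma~\ref{kerP} the
first condition is \eqref{eps}. Given \eqref{eps}, $\wt\eps$ is contractive and
$r(\wt\eps)=r(\eps)$. So by Lemma~\ref{Hankel} the second condition says that
$\wt\eps\in\cS_{\kappa-\kappa_1}^{(p-\nu)\times(q-\nu)}$. \qed

\subsection{Proof of Theorem~\ref{main}(II)}\label{II}
Suppose first that $P$ is invertible, and let $s=T_W[\eps]$. Then
$\sq Q_s=\kappa$ by Lemma~\ref{square}. By \eqref{lower}, $r(s)$ is finite, and
so $s\in\cS_{r(s)}^{\ptq}$. Theorem~\ref{crit}, applied in this class, and
Lemma~\ref{ab} give
\[
s\in\cS_\kappa^{\ptq}\iff\sq Q_s=r(s)\iff\text{(L1) and (L2)}
\iff\text{(b) and (a)}.
\]

The assertion involves only $W$ and $\kappa_1$, so for singular $P$ it suffices
to realize them by data with an invertible Pick matrix. If $X=0$, then $W=I_m$,
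$\kappa_1=0$ and the assertion is trivial. Otherwise, the $A$-invariant subspace
$\rng X$ is the sum of its intersections with the spectral subspaces $E_1$ and
$E_2$. Hence it is the range of a block diagonal isometric matrix $Z$. Put
\[
A'=Z^*AZ,\qquad C'=CZ,\qquad P'=Z^*PZ,\qquad X'=Z^*XZ .
\]
Then $AZ=ZA'$ and $C'(A'-\lam)^{-1}=F(\lam)Z$, so the new data satisfy
(B1)--(B3). The matrix $X'$ is invertible and $X=ZX'Z^*$. Thus $XPX=X$ yields
$P'=(X')^{-1}$, and \eqref{W} yields the same $W$. Finally,
$\nu_-(P')=\nu_-(X)=\nu_-(P)$, because $X=XPX$ and $P=PXP$. \qed

\subsection{Equivalent formulations}
The two remarks below are not used in the proof. They reconcile our definitions
with alternative ones that appear in \cite{DD}.

\begin{remark}
Coprimeness of $b^{-1}\varphi$ is equivalent to the solvability of
$bc+\varphi d=I_k$ in $H_\infty$. This identity clearly implies the rank
condition. Conversely, let $bH_2^k+\varphi H_2^l=H_2^k$. Since $bH_2^k$ has
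finite codimension and $(\lam+1)^{-1}H_\infty$ is dense in $H_2$, there is a
$d\in H_\infty^{l\times k}$ for which the columns of $(I_k-\varphi d)/(\lam+1)$
lie in $bH_2^k$. Then $c=b^{-1}(I_k-\varphi d)\in H_\infty^{k\times k}$.
\end{remark}

\begin{remark}
The pair $\{b_1,b_2\}$ in \eqref{b12} is an {\it associated pair} of $W$ in the
sense of \cite{DD0,DD}. This means that $\gb_\ell w_{22}^{-1}b_2^{-1}$ and
$b_1^{-1}(w_{11}^\#)^{-1}\gb_r$ are outer, where $\gb_\ell$ and $\gb_r$ are the
Kre\u{\i}n--Langer denominators of
$s_{21}=-w_{22}^{-1}w_{21}=-(w_{11}^{-1}w_{12})^\#$.

To see this, we may take $P$ invertible, as in Subsection~\ref{II}. The operator
$\Phi$ maps $H_2^m$ into $E_2$, and by (B3) it maps $H_2^p\oplus0$ onto $E_2$.
So every $h\in H_2^q$ equals $\pi_2g$ for some $g\in H_2^m$ with $\Phi g=0$, and
$g\in WH_2^m$ by \eqref{key}. Since $P_-\pi_2WH_2^m=\cH_*(b_2)$, it follows that
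$\pi_2WH_2^m=b_2^{-1}H_2^q$. Symmetrically, $\pi_1WK_2^m=b_1K_2^p$. Now
\eqref{ranges} gives
\begin{align*}
\gb_\ell^{-1}H_2^q&=H_2^q+s_{21}H_2^p=w_{22}^{-1}b_2^{-1}H_2^q,\\
\gb_rK_2^p&=K_2^p+s_{21}^*K_2^q=w_{11}^{-1}b_1K_2^p .
\end{align*}
Hence each of the two mvf's in question maps $H_2$ onto itself.
\end{remark}

\section{Interpolation in the unit disc}\label{disc}

It remains to prove Theorem~\ref{main} for $\Omega_+=\DD$. With $\mu$ as in
\eqref{W}, let
\[
\lam(z)=\mu\,\frac{z-1}{z+1},\qquad A=-(M+\mu N)(M-\mu N)^{-1},\qquad
\wh C=-\sqrt2\,F(\mu).
\]
Then $\lam(z)$ maps $\Pi_+$ conformally onto $\DD$, and
$M-\lam(z)N=(z+1)^{-1}(z-A)(M-\mu N)$. Since $\rho_\mu(\lam(z))=2/(z+1)$,
\begin{equation}\label{Cayley}
\frac{\sqrt2}{z+1}F(\lam(z))=\wh C(A-z)^{-1},\qquad
W(\lam(z))=I_m+\wh C(A-z)^{-1}X\wh C^*J .
\end{equation}

The data $(A,\wh C,P,X)$ satisfy the half plane hypotheses. The matrix $A$ is
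block diagonal, with blocks $(\mu+A_1)(\mu-A_1)^{-1}$ and
$-(I+\mu A_2)(I-\mu A_2)^{-1}$, which gives (B1). The identity
\[
(M-\mu N)^*(A^*P+PA)(M-\mu N)=-2(M^*PM-N^*PN)=-2C^*JC
\]
gives (B2). Assumption (B3) is the injectivity of $\pi_2F$ on $E_1$ and of
$\pi_1F$ on $E_2$, and \eqref{Cayley} preserves it. Assumption (B4) holds because
$\rng X$ is invariant under $M$ and $N$, hence under $A$.

The number $\nu$ does not change. Indeed, by the half plane form of (B2), $PA$
vanishes on $\ker P\cap\ker\wh C$. Hence
\[
\ker P\cap\ker\wh C=\ker P\cap\ker PA\cap\ker\wh C
=(M-\mu N)(\ker PM\cap\ker PN\cap\ker C),
\]
and the two expressions in \eqref{nu} agree.

Composition with $\lam(z)$ preserves the classes $\cS_\kappa$, the
factorizations \eqref{KL}, coprimeness and the operation $\#$. The map
$f\mapsto\sqrt2(z+1)^{-1}f(\lam(z))$ is unitary between the $L_2$ spaces,
carries $H_2$ onto $H_2$, and intertwines multiplication by $s$ with
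multiplication by $s(\lam(z))$. By \eqref{Cayley} it therefore preserves (C1),
(C2) and $P_s$, and the two resolvent matrices correspond to each other. Thus
Theorem~\ref{main} for the disc is Theorem~\ref{main} for the half plane data
$(A,\wh C,P,X)$. \qed

\end{document}
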